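# When does fragmentation prevent gelation? An integral test and the critical mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study continuous and discrete coagulation-fragmentation equations with coagulation kernel $K\asymp x^\alpha y^\beta+x^\beta y^\alpha$, where $\alpha\le\beta\le1$ and $\alpha+\beta>1$. For the balanced fragmentation rate $a(x)\asymp x^{\alpha+\beta-1}$, it has been conjectured that small masses are conserved and large masses gel. We prove that this holds for $\beta=1$ and is false for every $\beta<1$. For $\beta<1$ we find the true boundary: gelation is possible if and only if $\int^\infty a(x)K(x,x)^{-1}dx<\infty$. For $K=xy$ we determine the critical mass for every self-similar fragment distribution with finitely many fragments, and for the discrete model of Jang and Tran. This proves both conjectures stated in their paper.

## 1. Introduction

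### 1.1 Setting

Cluster sizes lie in $S=(0,\infty)$ or $S=\mathbb N$. The kernel $K$ is symmetric and continuous. A cluster of size $x$ produces fragments at rate $b(x,dy)$, a finite measure on $S\cap(0,x)$ that is narrowly continuous in $x$. Its overall fragmentation rate is $a(x)=x^{-1}\int y\,b(x,dy)$. The equation is $\partial_tf=\mathcal Q(f)$, where

$$\langle g,\mathcal Q(f)\rangle=\frac12\iint K(x,y)[g(x+y)-g(x)-g(y)]\,f(dx)f(dy)+\int\Big[\int g(y)\,b(x,dy)-a(x)g(x)\Big]f(dx).$$

Write $M_k=\int x^kf(dx)$, and let $\mu(dx)=xf(dx)$ be the mass distribution. A *datum* is a nonzero measure $f_0\ge0$ on $S$ with $M_0+M_1<\infty$. Its mass is $m=M_1(f_0)$. A *solution* is a measurable family $f_t\ge0$, with $M_0$ locally bounded and $M_1\le m$, such that

$$\langle g,f_t\rangle=\langle g,f_0\rangle+\int_0^t\langle g,\mathcal Q(f_s)\rangle\,ds\qquad\text{for all bounded Borel }g.$$

A datum is *non-gelling* if it has a global solution with $M_1\equiv m$, and *gelling* otherwise.

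Fix $0<\alpha\le\beta\le1$ with $\gamma:=\alpha+\beta-1>0$. Fix also a nonincreasing $C^1$ function $\varepsilon:(0,\infty)\to(0,1]$ with $x\varepsilon'(x)/\varepsilon(x)\to0$ as $x\to\infty$. Our hypotheses, with positive constants $k_0,k_1,b_1,c_\eta$ and with $x_\eta\ge0$, are:

- **(K)** $k_0x^\alpha y^\beta\le K(x,y)\le k_1x^\alpha y^\beta$ for $x\le y$.
- **(F)** $b(x,S)\le b_1x^\gamma\varepsilon(x)$ for all $x$.
- **(F$_\eta$)** $\int_{(0,\eta x]}y\,b(x,dy)\ge c_\eta x^{1+\gamma}\varepsilon(x)$ for $x>x_\eta$.

Throughout we assume (K), (F), and (F$_\eta$) for at least one $\eta\in(0,1)$. Then $a(x)\asymp x^\gamma\varepsilon(x)$ for large $x$. Hence $\int^\infty a(x)K(x,x)^{-1}dx$ (a sum if $S=\mathbb N$) converges exactly when $\int^\infty\varepsilon(x)\,dx/x$ does. The case $\varepsilon\equiv1$ is called *balanced*.

**Example A.** Clusters break at rate $a_0x^\gamma\varepsilon(x)$ into fragments of sizes $zx$. Here $z$ is distributed according to a measure $\mathsf B$ on $(0,1)$ with $\int z\,\mathsf B(dz)=1$, and the mean number of fragments $N=\mathsf B((0,1))$ is finite. Then (F$_\eta$) holds with $x_\eta=0$ whenever $\mathsf B((0,\eta])>0$. For the usual power laws it holds for every $\eta$.

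**Example B.** Binary fragmentation with $b(x,dy)=(1+x)^{\gamma-1}\varepsilon(x)\,dy$, where $dy$ is Lebesgue or counting measure on $S\cap(0,x)$, satisfies (F$_\eta$) for every $\eta$. The model of Jang and Tran [JT] is the case $S=\mathbb N$, $K=xy$, $\varepsilon\equiv1$.

### 1.2 Previous results

For power-law rates $a(x)\sim x^{\gamma'}$, mass-conserving solutions exist if $\gamma'>\gamma$ [dC, ELMP], and suitable large data gel if $\gamma'<\gamma$ [EMP, ELMP]. For the balanced case, Escobedo, Laurençot, Mischler and Perthame conjectured that small masses are conserved and large masses gel [EMP, ELMP]; see also [VZ] and the account in [TV, §1.3]. The following was known.

- Laurençot [L] proved the small-mass half for $\alpha\ge1/2$.
- To my knowledge, the large-mass half was known only for the multiplicative kernel [BLL, TV].
- For $K=xy$ and constant binary fragmentation on $(0,\infty)$, Tran and Van [TV] proved mass conservation for $m<1/2$. Van [V] recently reached the sharp range $m\le1$, for data with $M_2<\infty$.
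- For the discrete version, Jang and Tran [JT] proved mass conservation for $m<1/2$ and gelation for $m>1$. The range $1/2\le m\le1$ is listed as open in [V].
- Absence of gelation for all masses was known in one exactly solvable balanced model, in which every breakup produces infinitely many fragments [LvR].

The proofs in [TV, V, JT] use a closed Hamilton–Jacobi equation, which is available only for special coefficients.

### 1.3 New results

**Theorem 1 (integral test).** *Let $\beta<1$.*

*(a) If $\int_1^\infty\varepsilon(x)\,dx/x=\infty$ and (F$_\eta$) holds for every $\eta\in(0,1)$, then every datum is non-gelling, whatever its mass.*

*(b) If $\int_1^\infty\varepsilon(x)\,dx/x<\infty$, there is a constant $C$ such that $f_0$ is gelling whenever*
$$\mu_0((2R,\infty))>C\int_R^\infty\varepsilon(x)\,\frac{dx}x\qquad\text{for some }R>0.$$
*In particular, there are gelling data of every positive mass.*

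For example, when $a(x)\sim x^\gamma(\log x)^{-p}$, gelation is possible if and only if $p>1$. The balanced case $p=0$ is therefore not the borderline, and the large-mass conjecture fails for all $\beta<1$.

In the balanced case, a second and independent argument gives more under weaker hypotheses.

**Theorem 2.** *Let $\beta<1$ and $\varepsilon\equiv1$. Assume (F), (F$_\eta$) for one $\eta$, and only $0\le K\le k_1x^\alpha y^\beta$ for $x\le y$. Then every datum is non-gelling, and every solution conserves mass. For $0<s<1-\beta$,*
$$M_{1+s}(t)\le C\,(x_\eta+t^{-1/\gamma})^s,$$
*where $C$ depends only on $m$, $s$ and the coefficients.*

**Theorem 3 (critical mass).** *Let $\beta=1$ and $\varepsilon\equiv1$.*

*(a) There are $0<m_-\le m_+<\infty$ such that data with $m\le m_-$ and $M_2<\infty$ are non-gelling, and all data with $m>m_+$ are gelling.*

*(b) Let $K=xy$, and suppose that for some $m_c>0$,*
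$$b(x,S)-a(x)\le\frac{m_c}2x\ \ \text{for all }x,\qquad\lim_{\eta\to0}\,\liminf_{x\to\infty}\frac{b(x,(\eta x,x))-a(x)}x=\frac{m_c}2.\tag{1.1}$$
*Then a datum is non-gelling if and only if $m\le m_c$. In Example A this applies to every $\mathsf B$, with $m_c=2a_0(N-1)$.*

In every non-gelation statement above, if $M_2(f_0)<\infty$, then $M_2$ stays locally bounded and the solution is unique among all solutions, mass-conserving or not.

**Corollary 4 (Conjectures 1 and 2 of [JT]).** *In the Jang–Tran model, a global mass-conserving solution exists if and only if $m\le1$. It is classical, and it is the only mass-conserving solution. For each $m\in(0,1)$ there is exactly one stationary solution $\tilde\rho\ge0$ of mass $m$. It is given by*
$$\big((2m+1)l+1\big)\tilde\rho(l)=2m(1-m)+\sum_{i=1}^{l-1}\big[i(l-i)\tilde\rho(i)\tilde\rho(l-i)-2\tilde\rho(i)\big].\tag{1.2}$$
*Every mass-conserving solution $\rho$ of mass $m<1$ satisfies $\sum_ll\,|\rho(l,t)-\tilde\rho(l)|\to0$ as $t\to\infty$.*

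The heuristic behind Theorem 1 is as follows. Let $m_j$ be the mass at sizes near $2^j$. Coagulation moves mass up at rate about $2^{j\gamma}m_j^2$, and fragmentation moves it down at rate about $2^{j\gamma}\varepsilon(2^j)m_j$. So mass passes a scale only after filling it to the level $\varepsilon(2^j)$, and reaching infinity costs $\sum_j\varepsilon(2^j)$.

We make this rigorous with a maximum principle for the tail mass. Such principles are known for the Becker–Döring system [CEL]. The new difficulty is that a concentration of mass at much larger sizes can drain the intermediate scales. We control this effect with a logarithmic corrector, which uses the fact that such a concentration quickly coagulates with itself.

## 2. Preliminaries

Replacing $\varepsilon(x)$ by $\varepsilon(x+x_*)$ changes it by a bounded factor. Taking $x_*$ large, we may assume
$$0\le-x\varepsilon'(x)/\varepsilon(x)\le\gamma/4\qquad\text{for all }x>0.\tag{2.1}$$
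This section uses only the upper bound in (K). Its arguments are of a standard type; compare [ELMP, N].

Put $\|f\|=\int(1+x)\,d|f|$. The map $\mathcal Q$ is Lipschitz on bounded sets, from this norm to total variation. So solutions are locally Lipschitz in time in total variation. If mass is conserved, Dini's theorem shows that $\mu_t((r,\infty))\to0$ as $r\to\infty$, locally uniformly in $t$. Then $f_t$ is continuous for $\|\cdot\|$, and hence $C^1$ in total variation.

Call a solution *strong* if $M_2$ is locally bounded. Then $\|\mathcal Q(f_t)\|$ is locally bounded, so all test functions with $|g|\le C(1+x)$ are admissible. In particular, mass is conserved. If also $g=o(x)$ at infinity, then $\langle g,f_t\rangle$ is $C^1$.

For an admissible $g=x\phi(x)$, the equation reads
$$\frac d{dt}\int\phi\,d\mu=\iint\frac{K(x,y)}y[\phi(x+y)-\phi(x)]\,\mu(dx)\mu(dy)+\iint\frac yx[\phi(y)-\phi(x)]\,b(x,dy)\,\mu(dx).\tag{2.2}$$

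The *truncated problem* has kernel $K_n=K\mathbf 1_{x+y\le n}$ and datum $f_0^n=f_0\mathbf 1_{(0,n]}$. All its rates are bounded on $(0,n]$. Picard iteration therefore gives a global, nonnegative, mass-conserving solution supported there.

**Lemma 5.** *Let $f^n$ be mass-conserving solutions on $[0,T]$ with data $f_0^n$ and kernels $K$ or $K_n$. Suppose that $\sup_{n,t}\mu^n_t((r,\infty))\to0$ as $r\to\infty$. Then a subsequence converges to a mass-conserving solution on $[0,T]$ with kernel $K$ and datum $f_0$.*

*Proof.* Since $M_0'\le b_1(M_0+m)$, the $f^n$ are bounded and equi-Lipschitz in total variation. So a subsequence converges vaguely for every $t$.

The measures $(x^\gamma+x)f^n_t$ are tight: at $0$ by the bound on $M_0$, and at infinity by assumption. They therefore converge narrowly, and the limit $f_t$ has mass $m$.

Let $g\in C_c(S)$. The two integrands in $\langle g,\mathcal Q\rangle$ are bounded and continuous after division by $(x^\gamma+x)(y^\gamma+y)$ and by $x^\gamma+x$, respectively. Also $K_n=K$ on any compact set for large $n$. So the equation passes to the limit. It is an identity between finite measures, so it extends to bounded Borel $g$. ∎

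If the hypothesis holds for every $T$, a diagonal argument gives a global solution.

**Lemma 6.** *Let $M_2(f_0)<\infty$. There is a strong solution on a maximal interval $[0,T_*)$, and every solution with datum $f_0$ agrees with it there. Moreover:*

*(i) If $T_*<\infty$, then $M_{1+\sigma}$ is unbounded on $[0,T_*)$ for every $\sigma>0$.*

*(ii) If $\varepsilon\equiv1$ and $m$ is small enough, then $T_*=\infty$.*

*Proof. Existence.* The truncated solutions satisfy
$$M_2'\le2k_1M_{1+\alpha}M_{1+\beta}\le2k_1(m+M_2)^2.$$
Lemma 5 gives a strong solution for a time depending only on $m+M_2(f_0)$. It can be continued as long as $M_2$ stays bounded.

*Uniqueness.* Let $f$ be strong, let $\tilde f$ be any solution with the same datum, and put $h=f-\tilde f$. The measures $f_t,\tilde f_t$ form a separable set in total variation. So they and their images under $\mathcal Q$ have densities with respect to a single $\sigma$-finite measure, and $\partial_th^+=\mathbf 1_{\{h>0\}}\partial_th$.

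For the coagulation gain we use
$$f\otimes f-\tilde f\otimes\tilde f\le h^+\otimes f+f\otimes h^+.$$
For the loss, write $Kf(x)=\int K(x,y)f(dy)$. On $\{h>0\}$,
$$-f\,Kf+\tilde f\,K\tilde f\le-h^+Kf+f\,K|h|.$$
Since $h^+\le f$, the resulting upper bounds are integrable against $1+x$. Hence
$$\|h_t^+\|\le\int_0^t\Big[\iint yK(x,y)\,h^+(dx)f(dy)+\langle(1+x)K|h|,f\rangle+\langle b(\cdot,S),h^+\rangle\Big]ds\le C\int_0^t\|h_s\|\,ds.$$
Because $M_1(\tilde f)\le m$, we have $\int x\,dh^-\le\int x\,dh^+$. The Lipschitz property of $\mathcal Q$ gives $|h_t|(S)\le C\int_0^t\|h_s\|ds$. So $\|h_t\|\le C\int_0^t\|h_s\|ds$, and $h=0$.

*Continuation.* Test the equation with the convex $C^1$ function that equals $x^2$ on $(0,n]$ and is affine afterwards. Its fragmentation integrand is nonpositive. Using (F$_\eta$) and letting $n\to\infty$,
$$M_2(t)\le M_2(0)+\int_0^t\Big[2k_1M_{1+\alpha}M_{1+\beta}-c\int_{x>x_\eta}x^{1+\gamma}\varepsilon(x)\,\mu_s(dx)\Big]ds.$$
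For $0\le\sigma\le\alpha$, Hölder's inequality gives
$$M_{1+\alpha}M_{1+\beta}\le M_{1+\sigma}\int x^{1+\gamma-\sigma}d\mu.$$
If $M_{1+\sigma}$ is bounded for some $\sigma\in(0,\alpha]$, the bracket is bounded above, because $x^\sigma\varepsilon(x)\to\infty$. This proves (i). Taking $\sigma=0$ proves (ii). ∎

## 3. Proof of Theorem 1(a)

Put $\kappa=1-\beta>0$, so that $\alpha=\gamma+\kappa<1$. Let $f$ be a strong solution. In §§3.1–3.2, the constants $c,C,c_i,C_i$ depend only on the coefficients. They do not depend on $f,r,t$, or on the parameters $\delta,R,L$ introduced below.

### 3.1 Two differential inequalities

Let
$$\chi(u)=(1-u^\gamma)_+^2,\qquad\vartheta(u)=\min(u^\gamma,u^{-\kappa}).$$
Fix a positive $C^1$ function $\psi$ with $\psi(u)=u^\gamma$ for $u\le1/4$ and $\psi(u)=u^{-\alpha}$ for $u\ge1/2$. Then $\psi\le C\vartheta$, and $|u\psi'|\le\Lambda\psi$ for some constant $\Lambda$.

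Given $r$ and $t$, let $\nu$ be the image of $\mu_t$ under $x\mapsto u=x/r$. Define
$$V=\int(1-\chi)\,d\nu,\qquad B=-r\partial_rV=2\gamma\int u^\gamma(1-u^\gamma)_+\,d\nu,\qquad P=\int\psi\,d\nu,$$
$$U=\int\vartheta\,d\nu,\qquad Q=\sum_{j\ge0}2^{-j\kappa}\,\nu\big((2^j,2^{j+1}]\big)^2,\qquad n_L=\nu([1/L,L]).$$
Here $V\ge\mu_t((r,\infty))$ is a smoothed tail mass, and $P\le CU$. Both $V$ and $P$ are $C^1$ in $r$ and in $t$.

**Lemma 7.** *There is $G=G(r,t)\ge0$ such that*
$$r^{-\gamma}\partial_tV\le CBU-G,\qquad r^{-\gamma}\partial_tP\le C\big(B+\varepsilon(r)\big)U-cQ.\tag{3.1}$$
*For each $L\ge2$ there are $g_L,r_L>0$, depending only on $L$ and the coefficients, such that*
$$G\ge g_L\,\varepsilon(r)\,n_L\qquad\text{for }r\ge r_L.\tag{3.2}$$

*Proof.* We use (2.2) with $x=ru$ and $y=rv$. Put $k(u,v)=r^{-\gamma}K(ru,rv)/(rv)$. We first claim that
$$k(u,v)\min\{1,(u+v)^\gamma-u^\gamma\}\le k_1u^\gamma\vartheta(v)\qquad\text{for }u\le1,\ v>0.\tag{3.3}$$
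If $v\le u$, the left side is at most $k_1v^{\alpha-1}u^\beta\cdot u^{\gamma-1}v=k_1u^\gamma v^\gamma(v/u)^\kappa$. If $v\ge u$, it is at most $k_1u^\gamma(u/v)^\kappa\min(1,v^\gamma)$. Both bounds imply (3.3).

*The function $V$.* We have
$$\chi(u)-\chi(u+v)\le2(1-u^\gamma)_+\min\{1,(u+v)^\gamma-u^\gamma\}.$$
By (3.3), coagulation contributes at most $CBU$ to $r^{-\gamma}\partial_tV$. Fragmentation contributes $-G$, where
$$G=r^{-\gamma}\iint\frac yx\,[\chi(y/r)-\chi(x/r)]\,b(x,dy)\,\mu(dx).$$
The integrand is nonnegative. If $x/r\in[1/L,L]$ and $y\le x/(2L^2)$, the bracket is at least $\chi(1/(2L))-\chi(1/L)>0$. So (3.2) follows from (F$_\eta$) with $\eta=1/(2L^2)$, together with (2.1).

*The function $P$.* Since $\psi$ is bounded and $|\psi'(u)|\le Cu^{\gamma-1}$, (3.3) shows that the coagulation terms with $u\le1/2$ contribute at most
$$CU\int_{u\le1/2}u^\gamma\,d\nu\le CBU.$$
The terms with $u>1/2$ are nonpositive. If $u,v\in(2^j,2^{j+1}]$ with $j\ge0$, then
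$$k(u,v)[\psi(u)-\psi(u+v)]\ge c\,2^{j(\gamma-\alpha)}=c\,2^{-j\kappa}.$$
These terms give $-cQ$.

For fragmentation, $u\psi(u)$ is comparable to the increasing function $\min(u^{1+\gamma},u^{1-\alpha})$. So (F) and (2.1) give
$$r^{-\gamma}\int\frac yx\,\psi(y/r)\,b(x,dy)\le Cu^\gamma\varepsilon(ru)\psi(u)\le C\varepsilon(r)\vartheta(u).$$
Integrating against $\nu$ gives the term $C\varepsilon(r)U$. ∎

### 3.2 The maximum principle

For $\delta\in(0,1]$ and $R\ge1$, define
$$q(r)=\delta\,\varepsilon(r)\,(1+r/R)^{-\gamma/4},\qquad H_R(r)=\int_r^\infty q(\rho)\,\frac{d\rho}\rho.$$
Then $q\le\delta\varepsilon$ and $0\le-rq'/q\le\gamma/2$. Set
$$X(r,t)=V+q\,\mathcal L-H_R,\qquad\mathcal L=\frac1{2\Lambda+2}\log\Big(1+\frac P{\varepsilon(r)}\Big).$$

**Lemma 8.** *There are $\delta\in(0,1]$ and $r_*>0$, depending only on the coefficients, with the following property. If $X(\cdot,t)$ attains its maximum over $(0,\infty)$ at a point $r\ge r_*$, then $\partial_tX(r,t)<0$.*

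*Proof.* We have $|r\partial_r\mathcal L|\le1/2$ and $0\le\mathcal L\le P/\varepsilon$. Hence, at every point,
$$\frac q2-\frac{qP}{2\varepsilon}\le r\partial_r(q\mathcal L-H_R)\le\frac32q.\tag{3.4}$$
From now on, quantities without arguments are evaluated at the maximum point. There $\partial_rX=0$, so
$$\frac q2-\frac{qP}{2\varepsilon}\le B\le\frac32q.\tag{3.5}$$

*Step 1: the time derivative.* We have
$$\partial_tX=\partial_tV+\frac{q}{(2\Lambda+2)(\varepsilon+P)}\,\partial_tP.$$
Put $D=qQ/(\varepsilon+P)$. By (3.1) and $B\le\frac32q\le\frac32\varepsilon$,
$$r^{-\gamma}\partial_tX\le C_1\,qU-c_1(G+D).\tag{3.6}$$
It remains to bound $qU$ by a small multiple of $G+D$.

*Step 2: distant scales.* For $u\le1/2$, the inequality $X(ur,t)\le X(r,t)$ and (3.4) give
$$\chi(\tfrac12)\,\nu([u,\tfrac12])\le V(ur,t)-V(r,t)\le\frac32\int_{ur}^rq(\rho)\frac{d\rho}\rho\le Cq\,u^{-\gamma/2}.$$
Let $L\ge2$ be a power of $2$. Summing over dyadic intervals yields
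$$\int_{u<1/L}u^\gamma\,d\nu\le CL^{-\gamma/2}q.\tag{3.7}$$
At large scales, Cauchy–Schwarz gives $\int_{u>L}u^{-\kappa}d\nu\le CL^{-\kappa/2}Q^{1/2}$. With $\tau_L=L^{-\min(\gamma,\kappa)/2}$, we obtain
$$U\le n_L+C\tau_L\,(q+Q^{1/2}).\tag{3.8}$$

*Step 3: a lower bound on nearby mass.* By (3.7), there is $L_0$, depending only on the coefficients, such that $B\le2n_{L_0}+q/4$. The lower bound in (3.5) then gives $q\varepsilon\le8\varepsilon n_{L_0}+2qP$. For $r\ge r_{L_0}$, (3.2) and $P\le CU$ imply
$$q(\varepsilon+P)\le C(G+qU).\tag{3.9}$$

*Step 4: absorption.* We have $q^2\le q(\varepsilon+P)$, and
$$qQ^{1/2}=\sqrt{D\cdot q(\varepsilon+P)}\le D+q(\varepsilon+P).$$
Multiply (3.8) by $q$, and use (3.2) and (3.9). For $r\ge\max(r_{L_0},r_L)$,
$$qU\le\frac\delta{g_L}\,G+C_2\tau_L\,(G+D+qU).$$
First choose $L$ with $C_2\tau_L\le\min\{1/2,\ c_1/(8C_1)\}$. Then choose $\delta$ with $\delta/g_L\le c_1/(8C_1)$, and put $r_*=\max(r_{L_0},r_L)$. This gives $2C_1qU\le c_1(G+D)$. By (3.6),
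$$r^{-\gamma}\partial_tX\le-C_1qU<0.\qquad∎$$

### 3.3 Conclusion

Fix $\delta$ as in Lemma 8. Since $q\mathcal L\le P$,
$$0\le V+q\mathcal L\le\Omega_t(r):=C_3\int\min(1,x/r)^\gamma\,\mu_t(dx)\le C_3m.$$
Because $\int^\infty\varepsilon(x)\,dx/x$ diverges, $H_R(r)\uparrow\infty$ as $R\to\infty$, for each fixed $r$. Take $R$ so large that $H_R(r_*)\ge C_3m$. Then $X\le0$ for $r\le r_*$. Also $X\to0$ as $r\to\infty$, uniformly on any compact time interval $[0,T]$.

Suppose the supremum of $X$ over $(0,\infty)\times[0,T]$ exceeded $\sup_rX(r,0)$, which is nonnegative. It would then be attained at a point with $r>r_*$ and $t>0$. There $\partial_tX\ge0$, contradicting Lemma 8. Therefore, for all $r$ and $t$,
$$\mu_t((r,\infty))\le H_R(r)+\Delta(R),\qquad\Delta(R):=\sup_{\rho>0}\big(\Omega_0(\rho)-H_R(\rho)\big).\tag{3.10}$$

*Data with $M_2<\infty$.* Here $\Omega_0(\rho)=O(\rho^{-\gamma})$, while $H_R(\rho)\ge H_1(\rho)\ge c\rho^{-\gamma/2}$ for $\rho\ge1$. So $\Omega_0\le H_R$ beyond some $\rho_1$ independent of $R$. Once $H_R(\rho_1)\ge C_3m$, we get $\Delta(R)=0$. Then (3.10) gives
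$$\mu_t((r,\infty))\le C(R/r)^{\gamma/4}.$$
So $M_{1+\gamma/8}$ is bounded, and $T_*=\infty$ by Lemma 6(i).

*General data.* The data $f_0^n$ now have global strong solutions. These satisfy (3.10) with the function $\Delta$ of $f_0$. Since $\Omega_0$ is bounded and tends to $0$ at infinity, $\Delta(R)\to0$ as $R\to\infty$. Letting first $r\to\infty$ and then $R\to\infty$ verifies the hypothesis of Lemma 5. This proves Theorem 1(a). ∎

## 4. Gelation: Theorems 1(b) and 3(a)

We use a sublinear test function, in the tradition of [EMP] and [Fo], chosen here to match the fragmentation rate. Fix $R>0$. Put $\Sigma=\int_R^\infty\varepsilon(x)\,dx/x$ for Theorem 1(b), and $\Sigma=1$ for Theorem 3(a). Let
$$\phi(x)=\frac{1}{x^\gamma\varepsilon(x)}\ \text{ for }x\ge R,\qquad\phi(x)=\phi(R)\ \text{ for }x\le R.$$
By (2.1), $-\gamma\le x\phi'/\phi\le-3\gamma/4$ on $(R,\infty)$. So $\phi$ is nonincreasing and $x\phi$ is nondecreasing.

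Suppose that $f$ is a global mass-conserving solution. Set
$$v(t)=\mu_t((R,\infty)),\qquad Y(t)=\int(\phi(R)-\phi)\,d\mu_t.$$
Then $Y$ is continuous, $Y\le\phi(R)v\le\phi(R)m$, and $Y(0)\ge c\,\phi(R)\,\mu_0((2R,\infty))$.

In (2.2), the fragmentation integrand vanishes for $x\le R$. By (F), the whole fragmentation term is at most $b_1v$.

The coagulation integrand is nonpositive. For $x>R$,
$$\frac{K(x,y)}y\,[\phi(x)-\phi(x+y)]\ge\frac c{\varepsilon(x)}$$
when $x/2\le y\le2x$, and also for all $y\ge x$ if $\beta=1$. In the setting of Theorem 3(a), the coagulation term is thus at most $-cv^2$. In the setting of Theorem 1(b), Cauchy–Schwarz and (2.1) bound it by
$$-c\sum_{j\ge0}\frac{\mu_t((2^jR,2^{j+1}R])^2}{\varepsilon(2^jR)}\le-\frac{c\,v^2}{\sum_{j\ge0}\varepsilon(2^jR)}\le-\frac{c'v^2}\Sigma.$$
In both cases,
$$Y(t)\ge Y(0)+\int_0^tv\,\Big(\frac{c_0v}\Sigma-b_1\Big)ds,\tag{4.1}$$
with $c_0>0$ independent of $R$. To justify the possibly unbounded test function $x\phi$, apply (2.2) to $\min(\phi,n/x)$ with $n$ large. The fragmentation bound is unchanged, and Fatou's lemma applies to the coagulation term.

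Suppose that $v_0:=Y(0)/\phi(R)>2b_1\Sigma/c_0$. By (4.1) and continuity, $Y\ge Y(0)$ and $v\ge v_0$ for all times. Hence $Y(t)\ge b_1v_0t$, contradicting $Y\le\phi(R)m$.

So $f_0$ is gelling whenever $\mu_0((2R,\infty))>C\Sigma$. This proves Theorem 1(b). Letting $R\to0$ gives the large-mass half of Theorem 3(a). The small-mass half is Lemma 6(ii). ∎

## 5. Proof of Theorem 2

We construct a Lyapunov functional that is nonlinear in the cumulative mass. It relies on an elementary inequality.

**Lemma 9.** *Given $n\in\mathbb N$ and $m,\delta>0$, there is $A>0$ such that, for all $m_0,\dots,m_n\ge0$ with sum $\bar m\le m$,*
$$\min(m_0,1/A)\,\bar m\le\delta\,\Theta,\qquad\Theta:=\sum_{i=0}^nm_i\,e^{-A(m_0+\dots+m_{i-1})}.$$

*Proof.* Define $\sigma_0=0$ and $\sigma_{i+1}=\sigma_i+(m/\delta)e^{\sigma_i}$. Take $A=\sigma_{n+1}/\delta$. If $A\Theta\ge m/\delta$, the claim is immediate. Otherwise, induction gives $A(m_0+\dots+m_{i-1})\le\sigma_i$ for $i\le n+1$. Then $\bar m\le\delta$, and the claim follows from $\Theta\ge m_0$. ∎

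Let $f$ be any solution, with kernel $K$ or $K_n$, whose mass is at most $m$. Put $W(r,t)=\mu_t((0,r])$. The bounded test function $x\mathbf 1_{x\le r}$ gives $\partial_tW=J_f-J_c$, where
$$J_c=\iint_{x\le r<x+y}\frac{K(x,y)}y\,\mu(dx)\mu(dy),\qquad J_f=\iint_{y\le r<x}\frac yx\,b(x,dy)\,\mu(dx).$$

Fix $0<s<1-\beta$ and $R>0$. Let
$$v(r)=\min(r,R)^{\gamma+s},\qquad\omega(r)=r^{-\gamma}v(r).$$
Then $v$ is nondecreasing and $r^{-s}\omega$ is nonincreasing. For $A>0$ to be chosen, let $\Psi(W)=(1-e^{-AW})/A$ and $w=e^{-AW}$. Define
$$\Phi(t)=\int_0^\infty\Psi(W(r,t))\,\omega(r)\frac{dr}r,\qquad\mathcal F=\int_0^\infty wJ_f\,\omega\frac{dr}r,\qquad\mathcal C=\int_0^\infty wJ_c\,\omega\frac{dr}r.$$
We will see that $\mathcal C$ is bounded. By Tonelli's theorem, $\Phi$ is then absolutely continuous, with $\Phi'=\mathcal F-\mathcal C$. All constants below are independent of $R$.

*Fragmentation.* Write $\eta=\ell^{-2}$, and put
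$$D=\int w(x/\ell)\,v(x)\,\mu(dx).$$
In $\mathcal F$, keep only $r\in[x/\ell^2,x/\ell]$. There $w(r)\ge w(x/\ell)$ and $\omega(r)\ge\ell^{-2s}\omega(x)$. So (F$_\eta$) gives
$$\mathcal F\ge c_1\big(D-m\,x_\eta^{\gamma+s}\big),\qquad c_1=c_\eta\,\ell^{-2s}\log\ell.\tag{5.1}$$

*Coagulation.* For $r\ge x$, we have $w(r)\le w(x)$ and $\omega(r)\le(r/x)^s\omega(x)$. Hence
$$\mathcal C\le\iint w(x)v(x)\,k(y/x)\,\mu(dx)\mu(dy),\qquad k(u)=k_1(u^{\alpha-1}+u^{\beta-1})\frac{(1+u)^s-1}s.$$
Because $s<1-\beta$, the function $k$ is bounded and tends to $0$ at both $0$ and $\infty$. Choose $n$ such that $k\le c_1/(4m)$ outside $[\ell^{-n},\ell^n]$. Pairs whose ratio lies outside this interval contribute at most $c_1D/4$.

For the remaining pairs, put $I_j=(\ell^j,\ell^{j+1}]$, $m_j=\mu(I_j)$, $w_j=w(\ell^j)$ and $v_j=v(\ell^j)$, for $j\in\mathbb Z$. Then $D\ge\sum_jv_jw_jm_j$. Since $W(x)$ includes any atom at $x$,
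$$\int_{I_j}w\,d\mu\le w_j\int_0^{m_j}e^{-Az}dz\le w_j\min(m_j,1/A).$$
Group the pairs by the interval $I_j$ that contains $\min(x,y)$. Their contribution is at most
$$C_2\sum_jv_jw_j\min(m_j,1/A)\,(m_j+\dots+m_{j+n}),$$
where $C_2=2\ell^{(n+1)(\gamma+s)}\sup k$ does not depend on $A$. Choose $A$ by Lemma 9 with $\delta=c_1/(4(n+1)C_2)$. Since $v_j\le v_{j+i}$, this contribution is at most
$$C_2\delta\sum_j\sum_{i=0}^nv_{j+i}w_{j+i}m_{j+i}\le c_1D/4.$$
Together with (5.1), this gives
$$\Phi'\ge\tfrac12c_1D-c_1m\,x_\eta^{\gamma+s}.\tag{5.2}$$

*Mass conservation.* Substituting $r=R\rho$ shows that
$$R^{-s}\Phi(t)\to\Big(\frac1s+\frac1\gamma\Big)\Psi(M_1(t))\qquad\text{as }R\to\infty.$$
Integrate (5.2) in time, divide by $R^s$, and let $R\to\infty$. This gives $M_1(t)\ge M_1(0)$. So every solution conserves mass.

*Moments and existence.* Put
$$E(t)=\int_0^\infty[\Psi(M_1)-\Psi(W)]\,\omega\,\frac{dr}r.$$
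Since $e^{-Am}\le\Psi'\le1$ on $[0,m]$, we have $E\asymp\int\min(x,R)^s\,d\mu$. Hölder's inequality gives $D\ge cE^{1+\gamma/s}$. So (5.2) becomes $E'\le-cE^{1+\gamma/s}+Cx_\eta^{\gamma+s}$, whence
$$E(t)\le\max\Big\{Cx_\eta^s,\ \min\big(E(0),\,Ct^{-s/\gamma}\big)\Big\}.$$
Letting $R\to\infty$ gives the stated bound on $M_{1+s}$. If $M_2(f_0)<\infty$, it also gives $T_*=\infty$, by Lemma 6(i). For the truncated solutions, the same estimate yields
$$\mu_t^n((R,\infty))\le C(x_\eta/R)^s+C\int\min(x/R,1)^s\,d\mu_0.$$
The right side tends to $0$ as $R\to\infty$, so Lemma 5 provides a global solution. ∎

## 6. Proof of Theorem 3(b)

If mass is conserved, the test function $g=1$ and (1.1) give $M_0'\le\frac12m(m_c-m)$. So every datum with $m>m_c$ is gelling. This is the classical argument of [VZ].

Now let $m\le m_c$. As in [MP, TV], we use Laplace-type transforms. For general $b$ they satisfy no closed equation, but they do satisfy closed inequalities.

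Fix $T$, and let $f$ be a mass-conserving solution on $[0,T']$ with $T'\le T$. Put
$$\zeta(v)=1-\frac{1-e^{-v}}v=\int_0^1(1-e^{-vz})\,dz,$$
$$u(p,t)=\int(1-e^{-px})\,d\mu_t,\qquad Z(p,t)=\int\zeta(px)\,d\mu_t.$$
Both $u$ and $Z$ are $C^1$ for $p>0$ and increasing in $p$. Also $Z\le u$.

*Step 1: a gap below $m_c$.* Apply (2.2) with $\phi=e^{-px}$. The fragmentation term is nonnegative, so $u_t\le uu_p\le m_cu_p$. Hence $u(p,t)\le u(p+m_ct,0)$. Since $u(p,0)<m$ for every finite $p$,
$$u(p,t)\le m_c-\delta\quad\text{for }p\le1,\qquad\delta:=m_c-u(1+m_cT,0)>0.\tag{6.1}$$
This holds even when $m=m_c$.

*Step 2: a damped transport inequality.* The test function $1-e^{-px}$ gives
$$pZ_t=\tfrac12u^2-\int h(p,x)\,\mu_t(dx),\qquad h(p,x)=\frac1x\Big[\int(1-e^{-py})\,b(x,dy)-a(x)(1-e^{-px})\Big].$$
Here $h\ge0$, because $(1-e^{-py})/y$ decreases in $y$. For any $\eta\in(0,1)$, (F) gives
$$h(p,x)\ge\frac{b(x,(\eta x,x))-a(x)}x-b_1e^{-\eta px}.$$
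By (1.1), there is $v_0$ such that $h\ge m_c/2-\delta/4$ whenever $p\le1$ and $px\ge v_0$.

Since $\zeta'>0$ on $[0,v_0]$, there is $A>0$ with $\frac{m_c}2(1-e^{-v})\le Av\zeta'(v)$ on that interval. Thus, for all $p\le1$ and all $x$,
$$h(p,x)\ge\Big(\frac{m_c}2-\frac\delta4\Big)(1-e^{-px})-A\,px\,\zeta'(px).$$
Integrating against $\mu_t$ and using (6.1), we obtain
$$p\,(Z_t-AZ_p)\le\frac u2\Big(u-m_c+\frac\delta2\Big)\le-\frac\delta4Z\qquad\text{for }p\le1.$$

*Step 3: the tail bound.* Put $\sigma=\delta/(4A)$. By Step 2, $p^{-\sigma}Z$ is nonincreasing in time along the lines $p+At=\text{const}$, within $p\le1$. Follow such a line backwards from $(p,t)$, until the time reaches $0$ or the first coordinate reaches $\sqrt p$. This gives
$$\zeta(1)\,\mu_t((1/p,\infty))\le Z(p,t)\le\max\big\{Z(\sqrt p,0),\ m\,p^{\sigma/2}\big\}\qquad\text{for }p\le1.\tag{6.2}$$

If $M_2(f_0)<\infty$, then $Z(\sqrt p,0)\le\sqrt p\,M_2(f_0)$. So (6.2) bounds a moment of order greater than $1$ on $[0,\min(T,T_*))$. Since $T$ is arbitrary, Lemma 6(i) gives $T_*=\infty$.

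For a general datum, replacing $f_0$ by $f_0^n$ only decreases $u(\cdot,0)$ and $Z(\cdot,0)$. So the global strong solutions with data $f_0^n$ satisfy (6.2) uniformly in $n$, and Lemma 5 applies. ∎

**Remark.** Counting clusters does not give the threshold for every kernel with $\beta=1$. Take $K=x\sqrt y+y\sqrt x$ and $b(x,dy)=2x^{-1/2}dy$ on $(0,x)$. A mass-conserving solution satisfies $M_0'=(1-m)M_{1/2}$, which suggests the threshold $1$. However,
$$K(x,y)\big(\sqrt x+\sqrt y-\sqrt{x+y}\big)=\frac{2xy\,(\sqrt x+\sqrt y)}{\sqrt x+\sqrt y+\sqrt{x+y}}\ge xy.$$
Testing with $\min(\sqrt x,n)$ and letting $n\to\infty$ gives $M_{1/2}(t)\le M_{1/2}(0)+(m/3-m^2/2)t$. So every datum with $m>2/3$ is gelling. We do not determine the exact threshold when $\alpha<\beta=1$.

## 7. Proof of Corollary 4

Here $b(j,\cdot)=\sum_{k<j}\delta_k$ and $a(j)=(j-1)/2$, so (1.1) holds with $m_c=1$. Theorem 3(b) gives existence exactly for $m\le1$. By §2, mass-conserving solutions are $C^1$ with values in $\ell^1$, and hence classical.

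Following [JT], let $G(z,t)=\sum_j(1-z^j)\rho(j,t)$ for a mass-conserving solution $\rho$. This function is continuous for $z\in[0,1]$ and $C^1$ for $z<1$. It satisfies $0\le G\le m$, $G(1,t)=0$, and
$$G_t+\tfrac12(zG_z+m)(zG_z+m+1)+\frac{1+z}{2(1-z)}\,G=m\qquad\text{for }0\le z<1.$$

Let $\Delta$ be the difference of two such functions with the same mass, and let $\theta<1/2$. Suppose $e^{\theta t}\Delta$ has a positive maximum over $[0,1]\times[0,T]$ at a point with $t>0$. There $z<1$ and $z\Delta_z=0$, so $\Delta_t\le-\Delta/2$. This contradicts $\Delta_t\ge-\theta\Delta$. The same argument applies to $-\Delta$. Hence
$$\|\Delta(\cdot,t)\|_\infty\le e^{-t/2}\|\Delta(\cdot,0)\|_\infty.\tag{7.1}$$
This proves uniqueness. Applied to time translates of one solution, (7.1) shows that $G(\cdot,t)$ converges uniformly as $t\to\infty$. It also shows that the limit depends only on $m$.

Let $m<1$. Then (6.1) holds with $\delta=1-m$ for all times, so (6.2) is uniform in $t\ge0$. The orbit is therefore precompact for the norm $\sum_ll\,|\rho(l)|$. Since $G$ determines $\rho$, the orbit converges in this norm to some $\tilde\rho\ge0$ of mass $m$. The limit is stationary by continuity of $\mathcal Q$. By (7.1), it is the only stationary solution of mass $m$.

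Finally, the test function $g=1$ gives $\sum_l\tilde\rho(l)=m(1-m)$. The stationary equation at size $l$ is
$$\frac12\sum_{i<l}i(l-i)\tilde\rho(i)\tilde\rho(l-i)-\Big(lm+\frac{l-1}2\Big)\tilde\rho(l)+\sum_{i>l}\tilde\rho(i)=0.$$
Combining these two identities gives (1.2). ∎
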